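\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate,1]{left=0pt, label={\arabic*.}, ref=\arabic*}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dimension and the higher Segal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An $n$-skeletal simplicial set is $2n$-Segal, an $n$-skeletal symmetric set has degree at most $2n$, and both bounds are optimal.
We also find the exact bound on the degree when simplices are determined by their $s$-dimensional faces at a vertex.
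\end{abstract}

\maketitle

A simplicial set or a symmetric set is $n$-skeletal if it has no nondegenerate simplices above dimension $n$.\footnote{Symmetric sets are presheaves on the category of nonempty finite sets and all functions.}
Such a restriction can force a higher Segal condition: for example, $1$-skeletal simplicial sets are $2$-Segal \cite[\S3.1]{DK}.
Hackney and Lynd proved a result in every dimension for partial groupoids, a class of symmetric sets containing Chermak's partial groups \cite{Chermak}: an $n$-skeletal partial groupoid has degree at most $n+1$.\footnote{\cite[Theorem 9.6]{HL}. The degree is the least $k\geq 1$ for which the lower $(2k{-}1)$-Segal condition holds.}
They point out that this fails for general symmetric sets, and ask whether the degree of a symmetric set can be bounded in terms of its dimension \cite[\S1.2]{HL}.
In this paper we answer that question and its simplicial counterpart with the best possible bounds: for $n\geq 1$, an $n$-skeletal simplicial set is $2n$-Segal, and an $n$-skeletal symmetric set has degree at most $2n$.
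More precisely, suppose $1\leq s\leq n$ and that simplices are determined by their faces of dimension at most $s$ through a chosen vertex.
Then the largest possible degree is the largest integer $N$ with
\[
	(N-n)\lceil N/s\rceil \leq N .
\]
The case $s=1$ is that of partial groupoids, and for $s=n$ the extra hypothesis is automatic.
See Theorem~\ref{thm main} for the statement, and Theorem~\ref{thm simplicial} and Proposition~\ref{prop extremal} for descriptions of the extremal objects.
For simplicial spaces an additional assumption is needed (Remark~\ref{rmk spaces}).

The higher Segal conditions are due to Dyckerhoff and Kapranov \cite{DK} and were developed in \cite{Poguntke,Walde}; see \cite{Dyckerhoff} for a survey.
A simplicial abelian group is $2n$-Segal exactly when its normalized chain complex vanishes above degree $n$ \cite[Theorem 4.12]{DJW}.
For simplicial sets, Hackney has shown that the sphere $\Delta^n/\partial\Delta^n$ is $2n$-Segal and not lower $(2n{-}1)$-Segal (see the introduction to \cite{Hackney}).
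The closest general results are the coskeletality theorems of Kennett, Riehl, Roy, and Zaks \cite{KRRZ} and of Hora, Kamio, and Maehara \cite{HKM}.
Although we have not seen this pointed out, these already imply some bounds (Remark~\ref{rmk implicit}): the lower $(4n{-}1)$-Segal condition for simplicial sets with $n\geq 2$, and degree at most $2n$ for symmetric sets with $n\geq 3$.
What goes beyond them is the halving of the simplicial bound, the symmetric cases $n=1,2$, the exact formula for $1<s<n$, and the extremal descriptions.
Our proofs of these results do not use the coskeletality theorems, but they do borrow techniques, which are credited in Section~\ref{sec partial}.

Together with the criterion of \cite{Hackney}, our results show that all of the higher Segal conditions for an $n$-skeletal simplicial set ($n\geq 2$) are decided in dimensions at most $2n$.
For a finite simplicial set, one finite computation therefore settles the entire hierarchy (Remark~\ref{rmk algorithm}).

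\section{Simplicial and symmetric conventions}

Let $\Delta$ be the category of nonempty finite totally ordered sets and order-preserving maps, and let $\Upsilon$ be the category of nonempty finite sets and all functions.
In this section $X$ is a presheaf on either category.
We put $[n]=\{0,\dots,n\}$ and $X_n=X([n])$.
Following \cite{Hackney}, we abbreviate $S\setminus\{i\}$ to $S_i$ and let $e_i\colon X(S)\to X(S_i)$ be restriction, so that $e_ie_j=e_je_i$.
We call $e_ix$ the face of $x$ \emph{at} $i$.
A simplex is \emph{constant at $v$} if it is pulled back from the vertex $v\in X_0$.

A pair $(a,b)$ of distinct elements of $S$ is \emph{admissible} if the retraction $S\to S_a$ sending $a$ to $b$ is a morphism.
In $\Upsilon$ every pair is admissible, while in $\Delta$ the elements must be neighbors.
The retraction induces a map $\sigma_{a,b}\colon X(S_a)\to X(S)$, and
\begin{equation}\label{eq identities}
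	e_a\sigma_{a,b}=\id, \qquad e_m\sigma_{a,b}=\sigma_{a,b}e_m \quad (m\neq a,b).
\end{equation}

\subsection{Blocks and rank}
By the Eilenberg--Zilber lemma, each $x\in X(S)$ has the form $p^*y$ with $p\colon S\to T$ surjective and $y\in X(T)$ nondegenerate, uniquely up to an isomorphism of $T$.\footnote{See \cite[II.3]{GZ} for $\Delta$, and \cite[Proposition 6.9]{BM} or \cite[\S2.2]{HKM} for $\Upsilon$.}

\begin{definition}
The \emph{blocks} of $x=p^*y$ are the fibers of $p$, and its \emph{rank} is $\rk x=|T|-1$.
We say $a\sim b$ \emph{in $x$} if $p(a)=p(b)$.
An element $a\in S$ is \emph{loose} in $x$ if its block is not a singleton.
A \emph{partner} of $a$ in $x$ is an element $b$ such that $(a,b)$ is admissible and $a\sim b$ in $x$.
\end{definition}

Blocks are intervals in the simplicial case, so in both cases an element is loose just when it has a partner.
The presheaf $X$ is \emph{$n$-skeletal} if all of its simplices have rank at most $n$.
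The next lemma is standard, and we will often use it without comment.

\begin{lemma}\label{lem blocks}
Let $x\in X(S)$ with $|S|>1$.
\begin{enumerate}
\item If $(a,b)$ is admissible, then $\sigma_{a,b}$ preserves rank, and $a\sim b$ in $x$ if and only if $x=\sigma_{a,b}e_ax$.
\item If $a\sim b$ in $x$ and $m\neq a,b$, then $a\sim b$ in $e_mx$.
\item If $m$ is loose in $x$, then $\rk e_mx=\rk x$, and $x$ and $e_mx$ induce the same relation $\sim$ on $S_m$. If $m$ is not loose in $x$, then $\rk e_mx<\rk x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=p^*y$ as above.
If $p(a)=p(b)$, then $p$ factors through the retraction $S\to S_a$, whence $x=\sigma_{a,b}e_ax$.
For any $z\in X(S_a)$, composing this retraction with the Eilenberg--Zilber surjection of $z$ gives that of $\sigma_{a,b}z$.
This proves the first item.
Now put $T'=p(S_m)$.
The Eilenberg--Zilber surjection of $e_mx$ is the composite of $p\colon S_m\to T'$ with that of $y|_{T'}$.
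If $m$ is loose then $T'=T$, and otherwise $|T'|<|T|$.
The other two items follow.
\end{proof}

The same argument shows that no pullback increases rank.

\begin{lemma}\label{lem two faces}
Let $u,u'\in X(S)$ have the same faces at each element of $C\subsetneq S$, and suppose $\rk u'\leq\rk u$.
\begin{enumerate}
\item If $c\in C$ is loose in $u$, then it is loose in $u'$ and $\rk u'=\rk u$.
\item If some $c\in C$ has a common partner in $u$ and $u'$, then $u=u'$.
\item If two elements of $C$ are loose in $u$, then $u=u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c$ is loose in $u$, then $\rk u=\rk e_cu=\rk e_cu'\leq\rk u'\leq \rk u$, which gives the first item.
If $b$ is a common partner of $c$, then $u=\sigma_{c,b}e_cu=\sigma_{c,b}e_cu'=u'$.
Finally, let $c\neq c'$ in $C$ be loose in $u$, and hence in $u'$.
Both $u$ and $u'$ induce the same relation on $S_{c'}$ as $e_{c'}u=e_{c'}u'$.
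So a partner of $c$ other than $c'$ in either simplex is a common partner.
If there is no such partner, then $c'$ is a common partner.
\end{proof}

\subsection{Compatible collections}
Let $\varnothing\neq I\subsetneq S$.
A \emph{compatible collection} on $I$ consists of simplices $f_i\in X(S_i)$, for $i\in I$, with $e_jf_i=e_if_j$ whenever $i\neq j$.
A simplex $x\in X(S)$ \emph{fills at} $i$ if $e_ix=f_i$, and it is a \emph{filler} if it fills at every $i\in I$.

\section{Background: Higher Segal conditions and degree}

We use the form of the higher Segal conditions given in \cite[\S3]{HL}, which is equivalent to the original one by \cite{Walde} and \cite{Poguntke}.
A nonempty proper subset $I$ of $S\in\Delta$ is \emph{gapped} if no two of its elements are neighbors in $S$.

\begin{definition}\label{def segal}
Let $X$ be a simplicial set and $k\geq 0$.
Ask that every compatible collection on $I$ have exactly one filler, where $I\subset S$ is gapped and $|I|=k+1$.
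Then $X$ is
\begin{enumerate}
\item \emph{lower $(2k{-}1)$-Segal} if this holds for all such $I\subset S$,
\item \emph{lower $2k$-Segal} if it holds when $\min S\notin I$,
\item \emph{upper $2k$-Segal} if it holds when $\max S\notin I$, and
\item \emph{upper $(2k{+}1)$-Segal} if it holds when $\min S,\max S\notin I$.
\end{enumerate}
\end{definition}

The term \emph{$d$-Segal} means both upper and lower $d$-Segal.
Each of the two $d$-Segal conditions implies both $(d{+}1)$-Segal conditions (\cite[Proposition 2.10]{Poguntke}, \cite[Proposition 3.14]{HL}).

\begin{definition}[{\cite[Definition 3.18]{HL}}]
The \emph{degree} $\deg X$ of a symmetric set $X$ is the least $k\geq 1$ such that the underlying simplicial set is lower $(2k{-}1)$-Segal, or $\infty$ if there is no such $k$.
\end{definition}

For symmetric sets, gappedness plays no role \cite[Lemma 3.16]{HL}.
Thus $\deg X\leq k$ if and only if compatible collections have unique fillers for all $I\subsetneq S$ with $|I|=k+1$.

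\begin{remark}\label{rmk implicit}
Suppose $X$ is $m$-coskeletal and $|I|=m+2$.
Every subset of $S$ with at most $m+1$ elements misses some element of $I$.
A compatible collection on $I$ therefore prescribes all faces of dimension at most $m$, and so it has a unique filler.
Hence $X$ is lower $(2m{+}1)$-Segal.
Now $n$-skeletal simplicial sets are $(2n{-}1)$-coskeletal for $n\geq 2$ \cite[Theorem 3.19]{KRRZ}, so they are lower $(4n{-}1)$-Segal.
By \cite{HKM}, $n$-skeletal symmetric sets are $2$-, $4$-, and $(2n{-}1)$-coskeletal for $n=1$, $n=2$, and $n\geq 3$, respectively.
This bounds their degrees by $3$, $5$, and $2n$.
\end{remark}

\section{Partial fillers}\label{sec partial}

Throughout this section $X$ is a simplicial or symmetric set, and $\{f_i\}_{i\in I}$ is a compatible collection on $I\subsetneq S$.
In the simplicial case we assume $I$ is gapped.
The neighbors of an element of $I$ then lie outside $I$, and they do not change when other elements of $I$ are deleted.

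The plan is to find a degenerate simplex which fills at many places, and then to deduce from a uniqueness statement that it fills everywhere.
The second step is the mechanism used by Hackney in the proof of \cite[Proposition 12]{Hackney}.

\begin{lemma}\label{lem transfer}
If $x$ fills at each element of $C\subset I$, and $m\in I\setminus C$, then $e_mx$ and $f_m$ have the same faces at each element of $C$.
\end{lemma}
\begin{proof}
For $c\in C$ we have $e_ce_mx=e_mf_c=e_cf_m$.
\end{proof}

The idea of filling with a degeneracy of a suitably chosen face comes from \cite{KRRZ}.
Its symmetric version, including the use of a graph along which relations propagate, is from \cite{HKM}.

\begin{lemma}\label{lem degenerate filler}
Let $a\in I$ and let $(a,b)$ be admissible in $S$.
Then $\sigma_{a,b}f_a$ fills at $a$, and at every $m\in I\setminus\{a,b\}$ such that $a\sim b$ in $f_m$.
\end{lemma}
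\begin{proof}
By \eqref{eq identities} it fills at $a$, and $e_m\sigma_{a,b}f_a=\sigma_{a,b}e_mf_a=\sigma_{a,b}e_af_m=f_m$.
\end{proof}

Make $I$ into a directed graph, with an arrow $i\to l$ whenever $l$ is loose in $f_i$.
Let $L_i=\{l\in I : i\to l\}$.

\begin{lemma}[Propagation]\label{lem propagation}
Suppose $i\to l$.
\begin{enumerate}
\item We have $\rk f_i\leq\rk f_l$, with equality if and only if $l\to i$.
\item If $a\sim b$ in $f_l$ and $a,b\neq i$, then $a\sim b$ in $f_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $l$ is loose in $f_i$, the simplex $e_lf_i=e_if_l$ has the same rank as $f_i$ and carries the restriction of its relation.
Now apply Lemma~\ref{lem blocks} to the face of $f_l$ at $i$.
\end{proof}

\begin{lemma}\label{lem star}
Let $j\in I$ satisfy $\rk f_m=\rk f_j$ for all $m\in L_j$.
Let $l\in L_j$, and let $b$ be a partner of $l$ in $f_j$.
Then $\sigma_{l,b}f_l$ has the same rank as $f_j$, and it fills at each element of $(\{j\}\cup L_j)\setminus\{b\}$.
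\end{lemma}
\begin{proof}
Its rank is $\rk f_l=\rk f_j$.
If $m\in L_j\setminus\{l,b\}$, then Lemma~\ref{lem propagation} gives first $m\to j$, and then $l\sim b$ in $f_m$.
Since also $l\sim b$ in $f_j$, Lemma~\ref{lem degenerate filler} applies.
\end{proof}

\section{The simplicial case}

In this section $X$ is an $n$-skeletal simplicial set with $n\geq 1$.
Call $y\in X_n$ \emph{even-trivial at $v$} if its faces at all even $i\in[n]$ are constant at $v$, and define \emph{odd-trivial} in the same way.

\begin{theorem}\label{thm simplicial}
The simplicial set $X$ is $2n$-Segal. Moreover:
\begin{enumerate}
\item $X$ fails to be lower $(2n{-}1)$-Segal if and only if there are a vertex $v$ and nondegenerate $y,y'\in X_n$, with $y$ even-trivial at $v$ and $y'$ odd-trivial at $v$.
\item For $n\geq 2$, $X$ fails to be upper $(2n{-}1)$-Segal if and only if $n$ is even and some nondegenerate $n$-simplex is odd-trivial.
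\end{enumerate}
\end{theorem}

We treat the four kinds of Segal condition together.
A \emph{step} of $S$ is a pair of neighbors, and $x\in X(S)$ \emph{breaks} at a step if its two elements lie in different blocks.
The rank of $x$ is its number of breaks.
The \emph{width} $w(I)$ of a gapped set is the number of steps meeting $I$.
Each element of $I$ contributes $2$ to the width, except that an endpoint of $S$ contributes $1$.
Thus every set $I$ occurring in an upper or lower $d$-Segal condition has $w(I)\geq d+1$.

\begin{lemma}\label{lem simplicial uniqueness}
Let $C\subset S$ be gapped.
Suppose $u\neq u'$ in $X(S)$ have the same faces at each element of $C$, and $\rk u'\leq\rk u$.
Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No element of $C$ is loose in $u$, and $w(C)\leq\rk u$.
\item We have $\rk u'=\rk u$ and $w(C)\leq\rk u+1$, and some $c\in C$ has two neighbors but only one partner in each of $u$ and $u'$.
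\end{enumerate}
\end{lemma}
\begin{proof}
If no element of $C$ is loose in $u$, then $u$ breaks at every step meeting $C$.
Otherwise we use Lemma~\ref{lem two faces}.
Exactly one $c\in C$ is loose in $u$, it is also loose in $u'$, the ranks agree, and $c$ has no common partner.
So $c$ has two neighbors, one being its only partner in $u$ and the other its only partner in $u'$.
Then $u$ breaks at all but one of the steps meeting $C$.
\end{proof}

If $E\subset S$ is gapped of width $n$, let $p_E\colon S\to[n]$ be the order-preserving surjection which increases exactly at the steps meeting $E$.
Each element of $E$ is a fiber of $p_E$ by itself.
The set $p_E(E)$ meets every step of $[n]$ and contains no two neighbors.
It is therefore the set of even elements of $[n]$ if $\min S\in E$, and the set of odd elements otherwise.

\begin{proposition}\label{prop simplicial existence}
If a compatible collection on a gapped set $I\subset S$ has no filler, then $w(I)\leq 2n$.
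If equality holds, there are a partition $I=C\sqcup D$ with $w(C)=w(D)=n$, a vertex $v$, and nondegenerate $y_C,y_D\in X_n$ with the following property: for $E=C,D$, the simplex $y_E$ is even-trivial at $v$ if $\min S\in E$, and odd-trivial at $v$ otherwise.
\end{proposition}
\begin{proof}
Choose $j$ so that $r=\rk f_j$ is maximal, and put $C=\{j\}\cup L_j$ and $D=I\setminus C$.
There is a simplex $x$ of rank $r$ which fills at each element of $C$.
Indeed, if $L_j$ is empty take $x=\sigma_{j,b}f_j$ for a neighbor $b$ of $j$.
Otherwise use Lemma~\ref{lem star}, whose hypothesis holds by Lemma~\ref{lem propagation} and in which $b\notin I$.

An element $m\in D$ has no partner in $f_j=e_jx$, and its neighbors lie in $S_j$, so it is not loose in $x$.
It follows that $w(D)\leq r$, and that $\rk e_mx<r$ for all $m\in D$.
Since $x$ is not a filler, we have $f_m\neq e_mx$ for some $m\in D$.
These two simplices have the same faces at $C$ by Lemma~\ref{lem transfer}, and $C$ is gapped in $S_m$ with unchanged width.
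Apply Lemma~\ref{lem simplicial uniqueness} to them.
In case (a) we get $w(C)\leq r$.
In case (b) their common rank is less than $r$, and again $w(C)\leq r$.
Hence $w(I)=w(C)+w(D)\leq 2r\leq 2n$.

Now suppose $w(I)=2n$, so that $w(C)=w(D)=r=n$.
Then $x$ breaks exactly at the steps meeting $D$, and $x=p_D^*y_D$ with $y_D$ nondegenerate.
Every neighbor of an element of $C$ is thus a partner of it in $x$, and so also in $e_mx$.
This excludes case (b), and in case (a) it forces $u=f_m$.
So $f_m$ has rank $n$ and breaks exactly at the steps meeting $C$.
Any other $m'\in D$ is loose in $f_m$, so $\rk f_{m'}=n$ by Lemma~\ref{lem propagation}, and therefore $f_{m'}\neq e_{m'}x$.
Thus the description of $f_m$ applies to every $m\in D$.
Fix $m_0\in D$ and write $f_{m_0}=(p_C|_{S_{m_0}})^*y_C$ with $y_C$ nondegenerate.

Let $l\in C$ and $m\in D$, and consider $z=e_lf_m=e_me_lx$.
A step of $S\setminus\{l,m\}$ is either a step of $S$, or the pair of neighbors of $l$, or the pair of neighbors of $m$.
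In each case its two elements have the same image under $p_C$ or under $p_D$.
They are then related in $f_m$ or in $x$, and hence in $z$.
So $z$ is constant at some vertex $v$.
This vertex is independent of $l$ and $m$, because all of the $f_i$ have the same restriction to $S\setminus I$.
Now $z$ is the pullback along a surjection of the face of $y_D$ at $p_D(m)$.
When $m=m_0$, it is also the pullback along a surjection of the face of $y_C$ at $p_C(l)$.
As surjections split, these faces are constant at $v$.
The description of $p_E(E)$ above finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm simplicial}]
By Lemma~\ref{lem simplicial uniqueness}, fillers are unique when $w(I)>n+1$, and also when $w(I)=n+1$ and $I$ consists of endpoints.
This covers every set $I$ occurring in the conditions of the theorem, so only existence is at issue.
The $2n$-Segal conditions have $w(I)\geq 2n+1$, and they hold by Proposition~\ref{prop simplicial existence}.

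If the lower $(2n{-}1)$-Segal condition fails, it fails for some $I$ with $|I|=n+1$ and $w(I)=2n$.
Such an $I$ contains $\min S$, so one of $y_C,y_D$ is even-trivial at $v$ and the other is odd-trivial at $v$.
If the upper condition fails, then the offending set $I$ has width $2n$ and contains no endpoint.
In this case $n=w(D)$ is even and $y_D$ is odd-trivial.

For the converses, take $S=[2n]$.
In the lower case let $I$ be the set of even elements.
Put $C=\{2,4,\dots,n\}$ if $n$ is even and $C=\{n+1,n+3,\dots,2n\}$ if $n$ is odd, and let $D=I\setminus C$.
In the upper case let $I$ be the set of odd elements, split it into halves $C$ and $D$, and let $y=y'$ be the given odd-trivial simplex.
In both cases $w(C)=w(D)=n$.
Define
\[
	f_l=e_l\,p_D^*y \quad (l\in C), \qquad f_m=e_m\,p_C^*y' \quad (m\in D).
\]
For $l\in C$ and $m\in D$, both $e_mf_l$ and $e_lf_m$ are constant at $v$, so this collection is compatible.
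All of its members have rank $n$.
If $F$ were a filler, then $F$ would have rank $n$ and every element of $I$ would be loose in $F$.
But a partner of $m\in D$ in $F$ would also be a partner of $m$ in $e_lF=f_l$ for $l\in C$, and there is none.
\end{proof}

The generator of $\Delta^n/\partial\Delta^n$ is both even- and odd-trivial, so Theorem~\ref{thm simplicial} recovers Hackney's result on spheres.
It also shows that for odd $n\geq 3$, every $n$-skeletal simplicial set is upper $(2n{-}1)$-Segal.

\section{Separatedness and degree}

We turn to symmetric sets, where we keep track of a second parameter.

\begin{definition}
Let $s\geq 1$.
A symmetric set $X$ is \emph{$s$-separated} if, for all $I\subsetneq S$ with $|I|=s+1$, each simplex in $X(S)$ is determined by its faces at the elements of $I$.
\end{definition}

Equivalently, for any $o\in S$, a simplex in $X(S)$ is determined by its restrictions to the subsets consisting of $o$ and at most $s$ other elements.
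(One direction is an induction on $|S|$; for the other, choose $o\notin I$.)
In particular, the $1$-separated symmetric sets are those with injective Bousfield--Segal maps, that is, the partial groupoids \cite[\S2.2]{HL}.
Being $s$-separated passes to products and subobjects, and it implies being $(s{+}1)$-separated.

We will repeatedly use the following count.
If $I\subsetneq S$, then a simplex in $X(S)$ of rank at most $n$ has at most $n$ blocks contained in $I$, since some block meets $S\setminus I$.

\begin{lemma}\label{lem n separated}
An $n$-skeletal symmetric set is $n$-separated, for $n\geq 1$.
\end{lemma}
\begin{proof}
Suppose $u\neq u'$ have the same faces at $I\subsetneq S$, where $|I|=n+1$ and $\rk u'\leq\rk u$.
Some $l\in I$ is loose in $u$ by the count above, and it is the only one by Lemma~\ref{lem two faces}.
The other elements of $I$ form $n$ singleton blocks, so $\{l\}\cup(S\setminus I)$ is a block of $u$.
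Since $l$ is loose in $u'$ and the ranks agree, the same is true of $u'$.
Then $l$ has a common partner, which contradicts Lemma~\ref{lem two faces}.
\end{proof}

For $1\leq s\leq n$, put
\[
	\nu(n,s)=\max\{N \in \mathbb{Z}_{>0} : (N-n)\lceil N/s\rceil\leq N\}.
\]
Then $n+1\leq\nu(n,s)\leq n+s$, and $\nu(n,s)=n+s$ exactly when $s$ divides $n$.
For instance, $\nu(n,1)=n+1$ and $\nu(n,n)=2n$.

\begin{theorem}\label{thm symmetric}
Let $1\leq s\leq n$.
If $X$ is an $n$-skeletal, $s$-separated symmetric set, then $\deg X\leq\nu(n,s)$.
\end{theorem}

For the next two lemmas, fix such an $X$ and a compatible collection on $I\subsetneq S$ which has no filler.
Put $N=|I|$ and $t=N-n$, and assume $t\geq 1$.
Our goal is the inequality $t\lceil N/s\rceil\leq N$.
Lemma~\ref{lem transfer} and separatedness show that
\begin{equation}\label{eq at most s}
	\text{no simplex fills at more than $s$ elements of $I$.}
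\end{equation}
At most $n$ of the $N-1$ elements of $I\setminus\{j\}$ are singleton blocks of $f_j$, so $|L_j|\geq t-1$ for every $j\in I$.

A \emph{sink} is a strongly connected component $G$ of the directed graph $I$ with no arrows leaving it.
Its \emph{basin} is the set of elements from which there is a directed path, possibly empty, to $G$.
The basins cover $I$.

\begin{lemma}\label{lem sinks}
Suppose $t\geq 3$, and let $G$ be a sink.
Then $|G|\geq t$, and there is a simplex $x$ which fills at each element of the basin of $G$.
The elements of $I$ which are loose in $x$ are exactly those of $G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem propagation}, all $f_g$ with $g\in G$ have the same rank $r$.
Fix $j\in G$.
Then $\{j\}\cup L_j\subset G$, so $|G|\geq t$.
Choose $l\in L_j$ and a partner $b$ of $l$ in $f_j$, with $b\notin I$ if possible.
By Lemma~\ref{lem star}, $x=\sigma_{l,b}f_l$ has rank $r$ and fills at each element of $A=(\{j\}\cup L_j)\setminus\{b\}$.

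We claim $|A|\geq 3$.
If $b\notin I$, then $|A|=|L_j|+1\geq t$.
If $b\in I$, then the block of $l$ in $f_j$ is contained in $I$.
So at most $n-1$ elements of $I$ are singleton blocks of $f_j$, and $|A|=|L_j|\geq t$.

Let $H$ be the set of elements of $I$ which are loose in $x$.
It contains $A$, since $\rk e_cx=r$ for $c\in A$.
Let $m\in H\setminus A$.
As $|A|\geq 3$, there are distinct $c,c'\in A$ such that neither $\{m,c\}$ nor $\{m,c'\}$ is a block of $x$.
Then $m$ is loose in $e_cx=f_c$, so $m\in G$ and $\rk f_m=r=\rk e_mx$.
Moreover $c$ and $c'$ are loose in $e_mx$.
Lemmas~\ref{lem transfer} and~\ref{lem two faces} now give $e_mx=f_m$.
Thus $H\subset G$, and $x$ fills at each element of $H$.
For $h\in H$, any element which is loose in $f_h=e_hx$ is loose in $x$.
So no arrow leaves $H$, and $H=G$.

Finally, let $m\notin G$ be in the basin.
We have $m\neq l,b$, because $l\in G$ and $b\in G\cup(S\setminus I)$.
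By Lemma~\ref{lem degenerate filler} it is enough to show that $l\sim b$ in $f_m$, which we do by induction on the distance from $m$ to $G$.
Suppose first that $m\to g$ with $g\in G$.
If $g\to g'$, then a partner $c$ of $g'$ in $f_g$ lies in $G\cup(S\setminus I)$.
So $g',c\neq m$, and Lemma~\ref{lem propagation} gives $g'\sim c$ in $f_m$.
Hence $m\to g'$.
Since $G$ is strongly connected we arrive at $m\to j$, and then $l\sim b$ in $f_m$ by the same lemma.
At greater distance, we have $m\to m'$ with $l\sim b$ in $f_{m'}$ by induction, and Lemma~\ref{lem propagation} applies once more.
\end{proof}

One small case needs a different argument.

\begin{lemma}\label{lem parity}
If $t=s=2$, then $N$ is even.
\end{lemma}
\begin{proof}
Note that $N\geq 4$.
By \eqref{eq at most s} and Lemma~\ref{lem degenerate filler}, if $a\in I$ and $b\in S_a$, then
\begin{equation}\label{eq once}
	\text{$a\sim b$ in $f_m$ for at most one $m\in I\setminus\{a,b\}$.}
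\end{equation}
It follows that $i\to l$ implies $l\to i$.
For otherwise, choose $a\in L_l$ and a partner $b$ of $a$ in $f_l$.
Neither equals $i$, so $a\sim b$ in both $f_l$ and $f_i$, contrary to \eqref{eq once}.
We may therefore regard $I$ as an undirected graph, and Lemma~\ref{lem star} applies to every $j\in I$.

Fix $o\in S\setminus I$.
Given $j$, choose $l\in L_j$ and a partner $b$ of $l$ in $f_j$.
By \eqref{eq at most s}, the set $(\{j\}\cup L_j)\setminus\{b\}$ has at most two elements.
If $b\in I$, then $L_j=\{l,b\}$, and we put $P_j=L_j$.
If $b\notin I$, then $L_j=\{l\}$, and we put $P_j=\{l,o\}$.
In the latter case $f_j$ has $n$ singleton blocks in $I$, so all of its remaining elements form one block.
In both cases, then, the two elements of $P_j$ are related in $f_j$.
Every vertex of $I$ has valence one or two, so the components of $I$ are paths and cycles.

Suppose $N$ is odd.
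Then some component has an odd number $p\geq 3$ of vertices $v_1,\dots,v_p$, listed in order.
If it is a cycle, the pairs $P_{v_i}=\{v_{i-1},v_{i+1}\}$ (indices modulo $p$) can be arranged into a closed chain.
If it is a path, the pairs
\[
	P_{v_1}=\{o,v_2\},\quad P_{v_3}=\{v_2,v_4\},\quad\dots,\quad P_{v_p}=\{v_{p-1},o\}
\]
form a closed chain.
Either way, there are elements $a_0,a_1,\dots,a_h=a_0$ with $h\geq 2$, and distinct $j_1,\dots,j_h\in I$, such that $P_{j_k}=\{a_{k-1},a_k\}$.

For $c,c'\in S$, let $R(c,c')\in X_2$ be the pullback of $f_i$ along $(o,c,c')\colon[2]\to S_i$, where $i\in I\setminus\{c,c'\}$.
By compatibility this does not depend on $i$.
Computing with $f_{j_k}$ shows that $R(a_{k-1},c)=R(a_k,c)$ for all $c\neq j_k$.
The case $k=1$ gives $R(a_0,c)=R(a_1,c)$ for $c\neq j_1$, and the cases $k=2,\dots,h$ together give this equation for $c=j_1$.

Write $\{a_0,a_1\}=\{a,b\}$ with $a\in I$, and let $\rho\colon S\to S$ send $a$ to $b$ and fix everything else.
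We have shown that $R(\rho c,c')=R(c,c')$ for all $c,c'$.
Exchanging the last two vertices gives the same in the second variable, so $R(\rho c,\rho c')=R(c,c')$.
For each $m\in I\setminus\{a,b\}$, this says that $\sigma_{a,b}e_af_m$ and $f_m$ agree on all subsets $\{o,c,c'\}$ of $S_m$.
They are equal because $X$ is $2$-separated, so $a\sim b$ in $f_m$.
There are at least two such $m$, contradicting \eqref{eq once}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm symmetric}]
Under the standing assumptions we check that $t\lceil N/s\rceil\leq N$.
This is clear for $t=1$.
If $t\geq 3$, let $q$ be the number of sinks.
They are disjoint, so $qt\leq N$ by Lemma~\ref{lem sinks}.
Each basin has at most $s$ elements by that lemma and \eqref{eq at most s}, so $N\leq qs$.
Hence $t\lceil N/s\rceil\leq tq\leq N$.

Suppose $t=2$.
There is an arrow $j\to l$, and Lemma~\ref{lem degenerate filler} gives a simplex which fills at both $j$ and $l$.
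Thus $s\geq 2$ by \eqref{eq at most s}.
For $s=2$ the inequality is Lemma~\ref{lem parity}.
For $s\geq 3$ we have $N\geq 5$, so $2\lceil N/s\rceil\leq 2(N+2)/3\leq N$.

It follows that every compatible collection with $|I|=\nu(n,s)+1$ has a filler.
The filler is unique because $|I|\geq s+1$.
\end{proof}

\begin{proposition}\label{prop sharp}
For all $1\leq s\leq n$, some $n$-skeletal, $s$-separated symmetric set has degree $\nu(n,s)$.
\end{proposition}
\begin{proof}
Put $N=\nu(n,s)$, $t=N-n$, and $q=\lceil N/s\rceil$.
Since $qt\leq N\leq qs$, an $N$-element set $I$ can be partitioned into subsets $G_1,\dots,G_q$ with $t\leq|G_k|\leq s$.
Let $S=I\sqcup\{o\}$.

Let $Y_k$ be the symmetric sphere on $G_k\cup\{o\}$.
That is, $Y_k(T)$ consists of the surjections $T\to G_k\cup\{o\}$ together with a basepoint, to which all non-surjective maps are identified.
It is $|G_k|$-skeletal, hence $s$-separated by Lemma~\ref{lem n separated}.
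So $Y=Y_1\times\dots\times Y_q$ is $s$-separated, as is its subobject $X$ of simplices of rank at most $n$.

Let $z_k\in Y_k(S)$ be the retraction sending $I\setminus G_k$ to $o$, and put $z=(z_1,\dots,z_q)$.
Two elements related in $z$ are related in every $z_k$, so $z$ is nondegenerate, of rank $N>n$.
If $i\in G_k$, then $e_iz_k$ is the basepoint.
So $e_iz$ is pulled back along the retraction $S_i\to S\setminus G_k$ which sends $G_k\setminus\{i\}$ to $o$, and $\rk e_iz\leq N-|G_k|\leq n$.
Thus $\{e_iz\}_{i\in I}$ is a compatible collection in $X$.
Since $N\geq s+1$, its only filler in $Y$ is $z$, which does not belong to $X$.
Hence $\deg X\geq N$, and Theorem~\ref{thm symmetric} gives equality.
\end{proof}

Lemma~\ref{lem sinks} also identifies the symmetric sets of largest degree.
They include the symmetric spheres, which are the examples given in \cite{HL} for the failure of the bound $n+1$.

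\begin{proposition}\label{prop extremal}
Let $n\geq 3$.
An $n$-skeletal symmetric set $X$ has degree $2n$ if and only if some nondegenerate $y\in X_n$ has constant faces at $1,\dots,n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem n separated} and Theorem~\ref{thm symmetric}, the degree is $2n$ exactly when some compatible collection with $|I|=2n$ has no filler.
Given such a collection, we have $s=t=n$.
Sinks have at least $n$ elements and basins have at most $n$, so $I$ is the union of two sinks $C$ and $D$, each of size $n$.
Let $x$ and $x'$ be the simplices which Lemma~\ref{lem sinks} provides for $C$ and $D$.
The elements of $D$ are singleton blocks of $x$, so $S\setminus D$ is its only other block.
Write $x=p^*y$ with $y\in X_n$ nondegenerate and $p(D)=\{1,\dots,n\}$.
Similarly $S\setminus C$ is a block of $x'$.
For $l\in C$ and $m\in D$, the simplex $e_me_lx=e_le_mx'$ inherits the relations of both $x$ and $x'$, so it has a single block.
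It is the pullback along a surjection of the face of $y$ at $p(m)$, and this face is therefore constant.

Conversely, given $y$, let $S=\{o\}\sqcup C\sqcup D$ with $|C|=|D|=n$.
Let $p\colon S\to[n]$ map $D$ bijectively to $\{1,\dots,n\}$ and everything else to $0$, and define $p'$ in the same way using $C$.
Put $f_l=e_lp^*y$ for $l\in C$ and $f_m=e_mp'^*y$ for $m\in D$.
Both $e_mf_l$ and $e_lf_m$ are constant at the vertex $0$ of $y$, so the collection is compatible.
Its members have rank $n$, so in a filler $F$ each $m\in D$ would have a partner $b$.
Choosing $l\in C$ with $l\neq b$, we would have $m\sim b$ in $e_lF=f_l$, which is false.
\end{proof}

We collect the bounds from Theorems~\ref{thm simplicial} and~\ref{thm symmetric}, Lemma~\ref{lem n separated}, and Proposition~\ref{prop sharp}.

\begin{theorem}\label{thm main}
Let $n\geq 1$.
The least $d$ such that every $n$-skeletal simplicial set is $d$-Segal is $2n$.
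The largest degree of an $n$-skeletal symmetric set is $2n$.
More generally, for $1\leq s\leq n$, the largest degree of an $n$-skeletal, $s$-separated symmetric set is the largest integer $N$ with $(N-n)\lceil N/s\rceil\leq N$. \qed
\end{theorem}

\begin{remark}\label{rmk algorithm}
Let $X$ be an $n$-skeletal simplicial set with $n\geq 2$.
Theorem~\ref{thm simplicial} settles the $d$-Segal conditions for all $d\geq 2n-1$ by inspection of the $n$-simplices.
For smaller $d$ we use \cite[Theorem 25]{Hackney}, by which an upper or lower $d$-Segal condition is equivalent to $(d{+}1)$-coskeletality together with the instances of that condition in dimensions $d+1$ and $d+2$.
Here $d+2\leq 2n$, and by \cite[Theorem 3.19]{KRRZ} coskeletality only has to be tested on boundaries of simplices of dimension at most $2n-1$.
So no test above dimension $2n$ is ever needed.
\end{remark}

\begin{remark}\label{rmk spaces}
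For a simplicial space $X$, unique filling in Definition~\ref{def segal} is replaced by the requirement that the cube $U\mapsto X(S\setminus U)$, for $U\subset I$, be cartesian.
Suppose that $\pi_0X$ is $n$-skeletal, with $n\geq 1$, and that each degeneracy map of $X$ is an inclusion of path components.
Then $X$ is $2n$-Segal.
To see this, let $w(I)\geq 2n+1$.
The cube for $\pi_0X$ is cartesian by Lemma~\ref{lem simplicial uniqueness} and Proposition~\ref{prop simplicial existence}.
It therefore suffices to consider, for each $F\in\pi_0X(S)$, the cube formed by the components which are the restrictions of $F$.
As $\rk F<w(I)$, some $a\in I$ has a partner $b\notin I$ in $F$.
Each edge of this cube in direction $a$ has a section $\sigma_{a,b}$ which is an equivalence, so the cube is cartesian.

The assumption on degeneracies cannot be dropped.
Let $X$ be the levelwise smash product of the circle with the pointed simplicial set $\Delta^1/\partial\Delta^1$.
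This simplicial space is left Kan extended from dimensions at most $1$, and $X(S)$ is a wedge of circles indexed by the steps of $S$.
Take $I=\{1,3,\dots,2k+1\}\subset S=[2k+2]$, and for $i\in I$ let $\alpha_i$ and $\beta_i$ be the generators of $\pi_1X(S)$ given by the two steps meeting $i$.
The map $e_i$ identifies $\alpha_i$ with $\beta_i$.
The elements $\alpha_i\beta_i^{-1}$ belong to a free basis, so their iterated commutator is nontrivial, yet it is killed by every $e_i$.
If this cube of aspherical spaces were cartesian, then $\pi_1X(S)\to\prod_{i\in I}\pi_1X(S_i)$ would be injective.
Hence $X$ is not upper $(2k{+}1)$-Segal for any $k$, and so it satisfies no higher Segal condition.
\end{remark}

\end{document}
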